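\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{obs}{Observation}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Approximability Threshold of Low-Rank Matrix Approximation in the Infinity Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-by-$n$ matrix $M$ and an integer $r$, we look for a matrix of rank at most $r$ whose largest entry-wise deviation from $M$ is as small as possible. Gillis and Shitov showed that this is NP-hard. In this paper, we determine how well it can be approximated when $r$ is part of the input. We give a deterministic polynomial-time algorithm with ratio $(2+o(1))\ln n$ for every $r$, and we prove that the ratio $(2-\eps)\ln n$ is NP-hard for every $\eps>0$. More generally, if the output may have rank $r+s$, then the threshold is $2\ln n/\sqrt{s+1}$ for all $s=o(\ln n)$, and it has this order of magnitude for all $s\leq \ln n$. The lower bounds also hold for matrices with positive entries.
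\end{abstract}

\section{Introduction}

In low-rank matrix approximation (LRA), a data matrix is replaced by a nearby matrix of small rank. If distance is measured in the Frobenius or the spectral norm, truncating the singular value decomposition (SVD) is optimal. If every single entry has to be accurate, the relevant problem is instead
\begin{equation}\label{lra}
\opt_r(M)\;=\;\min_{\rank(X)\leq r}\|M-X\|_\infty ,
\qquad \text{where } \|A\|_\infty=\max_{x,y}|A_{xy}| .
\end{equation}
As in~\cite{GS}, we call it $\ell_\infty$ LRA. Adding zero rows or columns does not change~\eqref{lra}, so we take $M$ to be a rational $n$-by-$n$ matrix with $n\geq 2$.

Since~\eqref{lra} is NP-hard, the basic question is how close to $\opt_r(M)$ one can get in polynomial time. We answer it, including the leading constant, for algorithms that accept any rank $r$, as the SVD does.

\subsection{Previous results and applications}

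Problem~\eqref{lra} arises when a low-rank matrix has to be recovered from its quantization~\cite{GS}. The least $r$ for which $\opt_r(M)$ is below a given tolerance is the approximate rank of $M$, which is used in communication complexity, learning theory and game theory~\cite{LS,ALSV}.

Poljak and Rohn~\cite{PR} proved NP-hardness for $r=n-1$. Gillis and Shitov~\cite{GS} proved it for $r=1$, with an inverse polynomial gap between yes- and no-instances. They also showed that the rank-one decision problem is easy when $M\geq0$, and asked whether such matrices become hard for $r=2$.

The known approximation guarantees rely on selecting rows or columns of $M$, and they deteriorate polynomially with $r$. A skeleton of maximal volume is within a factor $(r+1)^2$ of the optimum~\cite{GT}; see~\cite{Sk} for recent results on skeletons. Chierichetti et al.~\cite{CGK} obtained the ratio $r+1$ in time $n^{O(r)}$. Woodruff and Yasuda~\cite{WY} obtained the ratio $O(\sqrt r)$ in polynomial time, with an output of rank $O(r\log n)$, and showed that this ratio is essentially optimal for column selection. The identity matrix already shows the difficulty.

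\begin{example}
Let $M=I_n$. A matrix whose columns are combinations of fewer than $n$ columns of $M$ has a zero row, so its error is at least $1$. However, $\opt_r(I_n)=O(\sqrt{\ln n/r})$; see Observation~\ref{obsJL}.
\end{example}

For fixed $r$, there are approximation schemes for the entry-wise $\ell_p$ norm when $0<p<2$~\cite{BBB} and when $p$ is an even integer~\cite{ABH}. They do not cover $p=\infty$, and their running time is exponential in $r$.

Logarithmic ratios are known for two related problems. Nemirovski, Roos and Terlaky~\cite{NRT} maximize a quadratic form over $n$ concentric ellipsoids within a factor $O(\log n)$. Varadarajan et al.~\cite{VVYZ} fit a flat to $n$ points, in the largest Euclidean distance, within a factor $O(\sqrt{\log n})$. Extending work of Brieden~\cite{Br}, they also exclude the factor $(\log n)^\delta$ for some $\delta>0$, unless NP has quasi-polynomial algorithms.

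\subsection{Outline of the paper and contributions}

In Section~\ref{secalg}, we give a deterministic polynomial-time algorithm which, for all $r,s\geq 0$ and $0<\eps<1$, returns a matrix $X$ of rank at most $r+s$ with
\begin{equation}\label{main}
\|M-X\|_\infty\;\leq\;\left(\frac{(2+\eps)\ln n}{\sqrt{s+1}}+O\big(\eps^{-3}\sqrt{\ln n}\big)\right)\opt_r(M)
\end{equation}
(Theorem~\ref{thalg}). For $s=0$, the rank is not increased, and a suitable $\eps$ gives the ratio $2\ln n+O((\ln n)^{7/8})$. The algorithm perturbs $M$, rescales its rows and columns, and rounds the SVD of the result.

In Section~\ref{sechard}, we prove that the ratio $(2-\eps)\ln n/\sqrt{s+1}$ is NP-hard (Theorem~\ref{thhard}). The reduction starts from label cover and passes through the maximization of a Euclidean norm over a symmetric polytope. In Section~\ref{secpos}, we transfer the lower bound to positive matrices. The same argument answers the rank-two question of~\cite{GS}.

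\section{Approximation algorithm for $\ell_\infty$ LRA}\label{secalg}

The problem that we study is the following.

\begin{problem}\label{probA} ($\ell_\infty$ LRA with ratio $\alpha$ and extra rank $s$)

\noindent Given: A rational $n$-by-$n$ matrix $M$ and an integer $r\geq0$.

\noindent Find: A matrix $X$ with $\rank(X)\leq r+s$ and $\|M-X\|_\infty\leq\alpha\,\opt_r(M)$.
\end{problem}

In this section, $0<\eps\leq 1/100$ and $L=\ln(4n)$. The constants in $O(\cdot)$ are absolute, and polynomial time means polynomial in the input size and in $1/\eps$. We write $\|\cdot\|$ for the Euclidean norm of a vector and $\|\cdot\|_F$ for the Frobenius norm. We describe the steps in exact arithmetic and discuss precision in Remark~\ref{rembits}.

\subsection{A surrogate for the rank}

Given numbers $\sigma_1,\dots,\sigma_n\geq0$, we always write
\begin{equation}\label{zw}
z_i=\min(\sigma_i,1),\qquad w_i=z_i(1-z_i),\qquad \theta=\sum_i w_i .
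\end{equation}
For a matrix with SVD $T=\sum_{i=1}^n\sigma_iu_iv_i^T$, define
\[
F(T)=\sum_i\big(1-(1-z_i)^2\big)=\sum_i(z_i+w_i),
\qquad
G=2\sum_i(1-z_i)u_iv_i^T .
\]
Clearly $F(T)\leq\rank(T)$. This function was used by Larsson and Olsson~\cite{LO} to describe the convex envelope of the rank plus a squared Frobenius distance, and part~(i) of the next lemma expresses that convexity. We also define the \emph{scores} of row $x$ and column $y$,
\[
c_x=\sum_iw_i\,u_i(x)^2,\qquad c'_y=\sum_iw_i\,v_i(y)^2 .
\]
Note that $\sum_xc_x=\sum_yc'_y=\theta$.

\begin{lemma}\label{lemF}
(i) For every $T'$, we have $F(T')\geq F(T)+\langle G,T'-T\rangle-\|T'-T\|_F^2$.

\noindent (ii) If $T'$ is obtained by multiplying row $x$ of $T$ by $1+\xi$, then $F(T')\geq F(T)+2\xi c_x-\xi^2$. The same holds for columns.
\end{lemma}

\begin{proof}
(i) For $\sigma\geq0$ and $z=\min(\sigma,1)$, we have
\[
1-(1-z)^2+\sigma^2=\max_{t\geq1}\,(2\sigma t-t^2+1),
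\]
and the maximum is attained at $t=\max(\sigma,1)$. Let $t_i=\max(\sigma_i,1)$ and $Y=\sum_it_iu_iv_i^T=T+G/2$. By von Neumann's trace inequality,
\[
F(T')+\|T'\|_F^2\;\geq\;2\langle Y,T'\rangle-\sum_i(t_i^2-1),
\]
with equality for $T'=T$. Subtracting the equality from the inequality gives~(i).

(ii) Write $T'=DT$ with $D$ diagonal, and let $\bar T=\sum_iz_iu_iv_i^T$. The matrix $D\bar T$ equals $DT$ multiplied on the right by a contraction. Since $F$ is nondecreasing in each singular value, $F(DT)\geq F(D\bar T)$. Now apply~(i) at $\bar T$, which has the same $F$ and $G$ as $T$. We have $\langle G,D\bar T-\bar T\rangle=2\xi c_x$. Also $\|D\bar T-\bar T\|_F\leq|\xi|$, because the rows of $\bar T$ have norm at most one.
\end{proof}

\subsection{Balanced decompositions}

We first rescale a matrix so that the score of each row and column is roughly proportional to its squared scale, in the spirit of Lewis weights~\cite{Le}.

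\begin{lemma}\label{lemscale}
Given $B\in\R^{n\times n}$, one can find in polynomial time positive vectors $\rho,\kappa\in\R^n$ such that, with $T=\diag(\rho)B\diag(\kappa)$, $P=\|\rho\|^2$ and $Q=\|\kappa\|^2$,
\[
\max(P^2,Q^2)\leq\min\big(n,\eps(\theta+1)\big),\qquad
\frac{c_x}{\rho_x^2}\leq\frac P\eps+1,\qquad
\frac{c'_y}{\kappa_y^2}\leq\frac Q\eps+1
\]
for all $x,y$.
\end{lemma}

\begin{proof}
We perform a local search on
\[
\Phi(\rho,\kappa)=F(T)-\frac{P^2+Q^2}{2\eps}.
\]
Let $\mu=\eps^2/n^2$, and start with all entries of $\rho$ and $\kappa$ equal to $\sqrt\mu$. Initially $\Phi\geq-1$, and $\Phi$ will only increase. As $F\leq n$, we always have $P^2+Q^2\leq2\eps(n+1)\leq n$.

Multiplying $\rho_x$ by $1+\xi$, where $|\xi|\leq1$, increases $P^2$ by at most $4\xi\rho_x^2P+11\xi^2P^2$. Put $e_x=c_x-\rho_x^2P/\eps$. By Lemma~\ref{lemF}(ii), $\Phi$ increases by at least
\[
2\xi e_x-\xi^2-11(n+1)\xi^2\;\geq\;2\xi e_x-17n\xi^2 .
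\]
If $e_x>\mu$, we make the move $\xi=\mu/(17n)$. If $e_x<-\mu$ and $\rho_x\geq2\sqrt\mu$, we make the move $\xi=-\mu/(17n)$. Columns are treated in the same way. Each move gains at least $\mu^2/(17n)$ and $\Phi\leq n$, so the search stops after polynomially many moves. All scales remain at least $\sqrt\mu$.

At the end, $e_x\leq\mu\leq\rho_x^2$, which is the bound on $c_x$. Moreover, $\rho_x^2P/\eps\leq c_x+\mu+4\mu P/\eps$ for every $x$. Summing over $x$ gives
\[
P^2/\eps\leq\theta+n\mu(1+4\sqrt n/\eps)\leq\theta+1 .
\]
The bounds for columns follow by symmetry.
\end{proof}

\begin{definition}\label{defbal}
A \emph{balanced decomposition} of $(M,r)$ consists of numbers $\sigma_i\geq0$ and vectors $a_i,b_i\in\R^n$ ($1\leq i\leq n$) such that, with the notation~\eqref{zw} and $\lambda=\sqrt{(\theta+1)/\eps}+2$,
\begin{itemize}
\item[(1)] $\|M-\sum_i\sigma_ia_ib_i^T\|_\infty\leq2$,
\item[(2)] $\sum_iw_i\,a_i(x)^2\leq\lambda$ and $\sum_iw_i\,b_i(y)^2\leq\lambda$ for all $x,y$,
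\item[(3)] $\sum_i(z_i+w_i)\leq r+\eps(\theta+3)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lembal}
If $\opt_r(M)\leq1$, a balanced decomposition can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $X^*$ be an optimal solution of~\eqref{lra}. It lies in the box $\{B:\|M-B\|_\infty\leq1\}$. We maintain a matrix $B$ in this box, starting from $B=M$. In each round, we apply Lemma~\ref{lemscale} to $B$, write $\widehat Y=\diag(\rho)Y\diag(\kappa)$ for any matrix $Y$, and test whether
\begin{equation}\label{test}
F(\widehat B)\leq r+PQ+\eps .
\end{equation}

If~\eqref{test} holds, take the SVD $\widehat B=\sum_i\sigma_iu_iv_i^T$, and put $a_i=\diag(\rho)^{-1}u_i$ and $b_i=\diag(\kappa)^{-1}v_i$. Then $B=\sum_i\sigma_ia_ib_i^T$. By Lemma~\ref{lemscale}, conditions (1)--(3) hold, even with the smaller right-hand sides $1$, $\lambda-1$ and $r+\eps(\theta+2)$.

Suppose that~\eqref{test} fails. The function $h(Y)=F(\widehat Y)+\|\widehat M-\widehat Y\|_F^2$ satisfies
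\[
h(X^*)\leq r+PQ<h(B)-\eps .
\]
By Lemma~\ref{lemF}(i) with $T=\widehat B$, we have $h(Y)\geq h(B)+\langle S,Y-B\rangle$ for all $Y$, where
\[
S=\diag(\rho)\big(G+2\widehat B-2\widehat M\big)\diag(\kappa).
\]
Hence $\langle S,B-X^*\rangle\geq\eps$. Also $\|S\|_F\leq\sqrt{PQ}\,(2\sqrt n+2\sqrt{PQ})\leq4n$. We replace $B$ by the projection of $B-\eps S/(16n^2)$ onto the box. This decreases $\|B-X^*\|_F^2$ by at least $\eps^2/(16n^2)$. Its initial value is at most $n^2$, so the test fails at most $16n^4/\eps^2$ times.
\end{proof}

\subsection{Rounding}

We say that a factorization $E=UV^T$ has \emph{size} at most $\gamma$ if the largest row norm of $U$ times the largest row norm of $V$ is at most $\gamma$. In that case $\|E\|_\infty\leq\gamma$. Factorizations of sizes $\gamma_0$ and $\gamma_1$ give a factorization of the sum of size at most $\gamma_0+\gamma_1$: rescale each one so that its two largest row norms agree, and concatenate. The following use of the Johnson--Lindenstrauss lemma is standard~\cite{LS,ALSV}.

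\begin{obs}\label{obsJL}
Given a factorization of $E\in\R^{n\times n}$ of size $\gamma$ and an integer $\ell\geq1$, one can find in polynomial time a matrix $E'$ of rank at most $\ell$ with $\|E-E'\|_\infty=O(\gamma\sqrt{L/\ell})$.
\end{obs}

Indeed, for $N$ given vectors and $\delta\leq1/2$, a linear map into dimension $O(\delta^{-2}\log N)$ that preserves their squared norms within $1\pm\delta$ can be computed in deterministic polynomial time~\cite{EIO}. Apply it to the sums and differences of a row of $U$ and a row of $V$, after rescaling as above. This preserves the inner products within $O(\delta\gamma)$. If $\ell=O(L)$, take $E'=0$.

The leading constant in~\eqref{main} comes from the next lemma, which uses random signs as in~\cite{NRT}.

\begin{lemma}\label{lemsign}
Let $I$ be a finite set, let $d\in[0,\eps^2]^I$ and $\Delta=\sum_id_i$, and let $j$ be an integer with $1\leq j\leq\Delta/16$. Given $2n$ vectors $\alpha\in\R^I$ with $\|\alpha\|^2\leq\lambda$, one can find in polynomial time a matrix $W\in\R^{I\times j}$ such that
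\[
W^T\diag(d)\,W\succeq(1-\eps)\Delta\,I_j
\quad\text{and}\quad
\|W^T\alpha\|^2\leq\frac{2\lambda\,(L+j\ln(1/\eps))}{1-\eps}\ \text{ for all }\alpha .
\]
\end{lemma}

\begin{proof}
For $\Gamma\in\R^{I\times2j}$, put $S=\Gamma^T\diag(d)\Gamma$, $c=(1-\eps)/(2\lambda)$ and
\[
\Psi(\Gamma)=\frac{\eps^j}{4n}\sum_\alpha\exp\big(c\|\Gamma^T\alpha\|^2\big)+\frac1{j\eps^2\Delta^2}\sum_{k\neq k'}S_{kk'}^2 .
\]
For a standard Gaussian $g$ and $2cv<1$, we have
\begin{equation}\label{gauss}
\E\exp\big(c(m+\sqrt v\,g)^2\big)=(1-2cv)^{-1/2}\exp\big(cm^2/(1-2cv)\big).
\end{equation}
Let the entries of $\Gamma$ be independent standard Gaussians. By~\eqref{gauss}, the first term of $\Psi$ has expectation at most $1/2$. Since $\E S_{kk'}^2=\sum_id_i^2\leq\eps^2\Delta$, the second has expectation at most $4j/\Delta\leq1/4$.

We now fix the entries one at a time. Replacing a Gaussian entry by a uniform sign does not change the expectation of the second term, which has degree at most two in that entry. It does not increase the expectation of the first term, because $e^{cy^2}=\E_g\,e^{\sqrt{2c}\,gy}$ and $\cosh t\leq e^{t^2/2}$. So one of the two signs does not increase $\E\Psi$, and~\eqref{gauss} allows us to find it. We end with a sign matrix $\Gamma$ such that $\Psi(\Gamma)\leq3/4<1$.

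The first term gives $c\|\Gamma^T\alpha\|^2\leq L+j\ln(1/\eps)$ for all $\alpha$. The diagonal entries of $S$ now equal $\Delta$, so the second term gives $\|S-\Delta I_{2j}\|_F^2<j\eps^2\Delta^2$. Hence at least $j$ of the $2j$ eigenvalues of $S$ are at least $(1-\eps)\Delta$. Multiply $\Gamma$ on the right by a matrix of $j$ corresponding orthonormal eigenvectors to obtain $W$.
\end{proof}

\begin{lemma}\label{lemround}
Given a balanced decomposition of $(M,r)$ and an integer $s\geq0$, one can find in polynomial time a matrix $X$ of rank at most $r+s$ with
\[
\|M-X\|_\infty\leq\frac{(2+O(\eps))L}{\sqrt{s+1}}+O\big(\eps^{-3}\sqrt L\big).
\]
\end{lemma}

\begin{proof}
Let
\[
I=\{i:z_i\geq1-\eps^2\},\qquad \theta'=\sum_{i\notin I}w_i,\qquad \tau=\eps\theta .
\]
Write $\sum_i\sigma_ia_ib_i^T=B_I+E_0$, where $B_I$ is the sum of the terms with $i\in I$. For $i\notin I$, we have $\sigma_i\leq w_i/\eps^2$. By condition~(2), $E_0$ has a factorization of size at most
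\begin{equation}\label{E0}
\lambda/\eps^2=O\big(\eps^{-3}\sqrt{\tau+1}\big).
\end{equation}
Set $\ell=0$ if $\tau\leq L$, and $\ell=\lceil\tau\rceil$ otherwise. We will write $B_I=X_1+E_1$ with $\rank(X_1)\leq r+s-\ell$, and keep $\ell$ dimensions for Observation~\ref{obsJL}. The number of dimensions to be removed from $B_I$ is
\[
j=|I|+\ell-r-s .
\]
If $j\leq0$, we take $X_1=B_I$ and $E_1=0$. In the next two steps, we assume $j\geq1$.

\medskip\noindent\emph{Step 1: counting dimensions.}
For $i\in I$, we have $z_i+w_i=1-(1-z_i)^2\geq1-2\eps^2w_i$. For $i\notin I$, we have $z_i+w_i\geq2w_i$. Condition~(3) therefore gives
\begin{equation}\label{count}
j+s+2\theta'\;\leq\;(1+2\eps)\tau+3\eps+\ell .
\end{equation}
In particular,
\begin{equation}\label{taus}
\ell=0\quad\Longrightarrow\quad\tau\geq(1-5\eps)(s+1).
\end{equation}
Thus $\tau\geq1/2$ whether or not $\ell=0$, and the right-hand side of~\eqref{count} is at most $4\tau$. It follows that $j\leq4\tau$ and $\theta'\leq2\eps\theta$. Put $d_i=1-z_i$ for $i\in I$. Then
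\[
\Delta=\sum_{i\in I}d_i\;\geq\;\theta-\theta'\;\geq\;(1-2\eps)\theta\;\geq\;16j .
\]
Since $\theta\geq1/(2\eps)$, we also have $\lambda\leq(1+4\eps)\sqrt{\theta/\eps}$, so that
\begin{equation}\label{lamdel}
\lambda/\Delta\leq(1+O(\eps))/\sqrt\tau .
\end{equation}

\noindent\emph{Step 2: removing $j$ dimensions.}
Apply Lemma~\ref{lemsign} to the $2n$ vectors $(\sqrt{w_i}\,a_i(x))_{i\in I}$ and $(\sqrt{w_i}\,b_i(y))_{i\in I}$. Write $B_I=U\Sigma V^T$, where $U$ and $V$ have columns $a_i$ and $b_i$, and $\Sigma=\diag(\sigma_i)_{i\in I}$. Let $H=\diag(\sqrt{w_i})_{i\in I}\,W$. As $w_i/\sigma_i=d_i$ for all $i\in I$,
\[
S:=H^T\Sigma^{-1}H=W^T\diag(d)\,W\succeq(1-\eps)\Delta\,I_j .
\]
Following Wedderburn's rank reduction formula (see~\cite{CFG}), define
\[
X_1=U\big(\Sigma-HS^{-1}H^T\big)V^T,\qquad E_1=(UH)\,S^{-1}(VH)^T .
\]
The matrix $\Sigma-HS^{-1}H^T$ annihilates the $j$ independent columns of $\Sigma^{-1}H$. Hence $\rank(X_1)\leq|I|-j=r+s-\ell$. The rows of $UH$ and $VH$ are the vectors $W^T\alpha$ of Lemma~\ref{lemsign}. By~\eqref{lamdel} and $j\leq4\tau$, the matrix $E_1$ has a factorization of size at most
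\begin{equation}\label{E1}
\frac{2\lambda\,(L+j\ln(1/\eps))}{(1-\eps)^2\Delta}\;\leq\;\frac{(2+O(\eps))L}{\sqrt\tau}+O\big(\ln(1/\eps)\sqrt\tau\big).
\end{equation}

\noindent\emph{Step 3: the output.}
If $\tau\leq L$, we return $X_1$. Its error is at most $2+\|E_0\|_\infty+\|E_1\|_\infty$. The claim follows from~\eqref{E0} and, when $j\geq1$, from~\eqref{taus} and~\eqref{E1}.

If $\tau>L$, then~\eqref{E0} and~\eqref{E1} give a factorization of $E_0+E_1$ of size $O(\eps^{-3}\sqrt\tau)$. Since $\ell\geq\tau$, Observation~\ref{obsJL} approximates $E_0+E_1$ within $O(\eps^{-3}\sqrt L)$ by a matrix $E'$ of rank at most $\ell$. We return $X_1+E'$.
\end{proof}

\begin{theorem}\label{thalg}
There is a deterministic algorithm which, given a rational $n$-by-$n$ matrix $M$, integers $r,s\geq0$ and a rational $0<\eps<1$, returns a matrix $X$ of rank at most $r+s$ satisfying~\eqref{main}. Its running time is polynomial in the input size and in $1/\eps$.
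\end{theorem}

\begin{proof}
Assume first that $\eps\leq1/100$. If $\rank(M)\leq r$, return $M$. Otherwise, $M$ has a nonsingular submatrix of order $r+1$, and $\opt_r(M)$ is at least its smallest singular value divided by $r+1$. Hence $2^{-b}\leq\opt_r(M)\leq\|M\|_\infty$, with $b$ polynomial in the input size. A geometric progression of polynomial length therefore contains a number $k$ with $\opt_r(M)\leq k\leq(1+\eps)\opt_r(M)$.

For each $k$ in this progression, run the method of Lemma~\ref{lembal} on $M/k$, and abandon it if it exceeds the bound on the number of rounds. When it succeeds, apply Lemma~\ref{lemround} and multiply the result by $k$. The best matrix found satisfies~\eqref{main} with $2+O(\eps)$ in place of $2+\eps$, because $L=\ln n+O(1)$. It remains to divide $\eps$ by a large constant.
\end{proof}

\begin{remark}[Precision]\label{rembits}
All numbers above have at most exponential magnitude, and the matrices that we invert have singular values at least $\eps/n$. Spectral decompositions of rational matrices, square roots and the expectations~\eqref{gauss} can be computed to polynomially many bits in polynomial time. This precision suffices, since every decision has an inverse polynomial margin: the progress per step in Lemmas~\ref{lemscale} and~\ref{lembal}, the slack left in conditions (1)--(3), and the gap between $3/4$ and $1$ in Lemma~\ref{lemsign}. In particular, the balanced decomposition can be taken rational. We compute $X$ as a product of two factors with inner dimension at most $r+s$ and round the factors, so the rank bound holds exactly.
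\end{remark}

\section{NP-hardness of approximating $\ell_\infty$ LRA}\label{sechard}

We now show that the first term of~\eqref{main} cannot be improved. We reduce from the following problem.

\begin{problem}\label{probLC} (LABEL COVER)

\noindent Given: A bipartite multigraph $(V_1\cup V_2,E)$ without isolated vertices, alphabets $\Sigma_1$ and $\Sigma_2$, a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e$, and $N=\max(|E|,|\Sigma_1|,|\Sigma_2|)$. A labeling gives each vertex of $V_i$ a label in $\Sigma_i$. It satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to the label of $v$.

\noindent Question: Does some labeling satisfy all edges (yes-instance), or does every labeling satisfy at most a fraction $\delta=(\ln N)^{-8}$ of them (no-instance)?
\end{problem}

Building on~\cite{MR}, Dinur and Steurer~\cite[Corollary~1.4]{DS} proved that this gap problem is NP-hard with $\delta=(\log N)^{-c}$, for every constant $c$.\footnote{They allow edge weights and partial maps $\pi_e$. Weights can be replaced by polynomially many parallel edges. To make the maps total, replace each edge by $N$ copies, and let the $i$th copy send the labels without an image to a new symbol $\bot_i$. These changes preserve yes-instances and increase the value of a no-instance by $O(1/N)$, so $c=9$ suffices.}

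In this section, $0<\eps\leq1/100$ is fixed, the constants in $O(\cdot)$ may depend on $\eps$, and $N$ is large. The notation $(1\pm\eps)a$ stands for a number between $(1-\eps)a$ and $(1+\eps)a$.

We use vectors $x\in\R^{V_1\times\Sigma_1}$, with blocks $x_u\in\R^{\Sigma_1}$. Let $\Lambda$ be the positive diagonal matrix such that
\[
x^T\Lambda x=\sum_{u\in V_1}\frac{\deg(u)}{|E|}\,\|x_u\|^2 .
\]
The indicator vector of a labeling of $V_1$ has $x^T\Lambda x=1$. For a parameter $t$ of order $\ln N$, we will construct about $e^{t/2}$ linear forms. They are at most $1$ in absolute value on the indicator vector of a satisfying labeling. In a no-instance, every $x$ with $x^T\Lambda x=1$ makes one of them about as large as $\sqrt t$, as if they were independent Gaussians.

\subsection{Two probabilistic tools}

The first tool is a Gaussian lower bound on a tail, which assumes nothing about higher moments. Its proof is a variant of Cram\'er's change of measure.

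\begin{lemma}\label{lemtail}
Let $g$ be a sufficiently large integer, depending only on $\eps$. Let $y_1,\dots,y_{g^2}$ be independent, where $y_b$ is a uniform sign times an independent uniform element of a list of $m$ real numbers, and $\E y_b^2=(1\pm\eps)/g$. Then, with $K=\lceil\eps^{-2}\rceil$,
\[
\Pr\Big[\sum_by_b>(1-6\eps)g\Big]\;\geq\;p:=\tfrac14\,(2m)^{-K}e^{-(1+7\eps)g/2}.
\]
\end{lemma}

\begin{proof}
Call $y_b$ large if it can exceed $\eps^2g$. Suppose that there are at least $K$ large variables. With probability at least $(2m)^{-K}/2$, the first $K$ of them take their largest values and all the other variables have a nonnegative sum. The total then exceeds $g$.

Otherwise, discard the large variables. Their sum is nonnegative with probability at least $1/2$. The remaining variables satisfy $|y_b|\leq\eps^2g$ and $(1-2\eps)g\leq\sum_b\E y_b^2\leq(1+\eps)g$. Reweight the law of each of them by the density
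\[
\frac{y+\sqrt{1+y^2}}{Z_b}=\frac{e^{\arsinh y}}{Z_b},\qquad Z_b=\E\sqrt{1+y_b^2}\in[1,1+1/g],
\]
and denote the new expectation by $\widetilde\E$. By symmetry,
\[
\sum_b\widetilde\E y_b=\sum_b\frac{\E y_b^2}{Z_b}\geq(1-3\eps)g,
\qquad
\sum_b\widetilde\E y_b^2\leq(1+\eps^2g)\sum_b\E y_b^2\leq2\eps^2g^2 .
\]
The logarithm of the joint density is $W=\sum_b(\arsinh y_b-\ln Z_b)$. As $|\arsinh y|\leq|y|$, its variance under the new law is also at most $2\eps^2g^2$. Using $\ln Z_b\geq(Z_b-1)/Z_b$, we get
\[
\widetilde\E W\leq\sum_b\frac{\E\big[y_b\arsinh y_b-\sqrt{1+y_b^2}+1\big]}{Z_b}\leq\frac{(1+\eps)g}2 ,
\]
because the expression in brackets equals $\int_0^{y_b}\arsinh$, which lies in $[0,y_b^2/2]$. Apply Chebyshev's inequality, with deviation $3\eps g$, to $\sum_by_b$ and to $W$. Under the new law, with probability at least $5/9$, we have both $\sum_by_b>(1-6\eps)g$ and $W\leq(1+7\eps)g/2$. Under the original law, this event has probability at least $\frac12e^{-(1+7\eps)g/2}$.
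\end{proof}

The second tool is pairwise independent sampling~\cite{CG}.

\begin{obs}\label{obspair}
For a finite set $\Omega$ and an integer $m$, there is an explicit list $\mathcal S(\Omega,m)$ of at most $4(m+N|\Omega|)^2$ sequences in $\Omega^m$ with the following property. The terms of a uniformly chosen sequence are pairwise independent, and each term takes each value with probability $(1\pm1/N)/|\Omega|$.
\end{obs}

To see this, take a prime $q$ between $m+N|\Omega|$ and twice that number, and list the sequences $j\mapsto((a+bj)\bmod q)\bmod|\Omega|$ for $0\leq a,b<q$.

\subsection{From label cover to a symmetric polytope}

Fix a matrix with entries $\pm1$, with at most $2N$ rows, and with orthogonal columns indexed by $\Sigma_1$ (take columns of a Hadamard matrix). For $v\in V_2$, let $\Omega_v$ be the set of pairs $\omega=(e,h)$, where $e=(u,v)$ is an edge at $v$ and $h$ is a row of this matrix. For $Z\subseteq\Sigma_2$, define the linear form
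\[
x[\omega,Z]=\sum_{a\,:\,\pi_e(a)\in Z}h_a\,x_{u,a}.
\]
We will partition $\Sigma_2$ and let different neighbors of $v$ answer for different parts. This idea is borrowed from Feige's reduction for set cover~\cite{Fe}.

Let $g$ be the least integer with $g^3\geq30\eps^{-1}\ln N$, and set $t=g^3$ and $m=g^{19}$. Let $p$ be as in Lemma~\ref{lemtail}, and let $R$ be an integer between $4g^2/p$ and $5g^2/p$. Write $[k]=\{1,\dots,k\}$ and $\Xi=([m]\times\{\pm1\})^{g^2}$.

\begin{definition}\label{defU}
The rows of the matrix $U$ are the following linear forms. We range over all $v\in V_2$ and all $\varphi\in\mathcal S([g^2]\times[g^2],|\Sigma_2|)$. We regard $\varphi$ as a map on $\Sigma_2$, and put $Z_{ib}=\varphi^{-1}(i,b)$.
\begin{itemize}
\item[(1)] We include $x[\omega,\Sigma_2]$ and $x[\omega,Z_{ib}]$ for all $\omega\in\Omega_v$ and $i,b\in[g^2]$.
\item[(2)] Let $(\omega_1,\dots,\omega_m)\in\mathcal S(\Omega_v,m)$. For $i\in[g^2]$ and $\zeta=(j_b,\eta_b)_{b\in[g^2]}\in\Xi$, put
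\[
Y_i(\zeta)=\sum_{b=1}^{g^2}\eta_b\,x[\omega_{j_b},Z_{ib}].
\]
We include $\sum_{i=1}^{g^2}Y_i(\zeta_{k_i})$ for all such $(\omega_1,\dots,\omega_m)$, all $(\zeta_1,\dots,\zeta_R)\in\mathcal S(\Xi,R)$ and all $(k_1,\dots,k_{g^2})\in[R]^{g^2}$.
\end{itemize}
\end{definition}

The same sequence $(\zeta_1,\dots,\zeta_R)$ serves all indices $i$, as in the hitting sets of Hoza and Zuckerman~\cite{HZ}. This keeps the number of rows close to $e^{t/2}$.

\begin{lemma}\label{lemU}
The integer matrix $U$ has at most $e^{(1+9\eps)t/2}$ rows and can be constructed in polynomial time. Moreover:
\begin{itemize}
\item[(i)] in a yes-instance, some $x$ satisfies $x^T\Lambda x=1$ and $\|Ux\|_\infty\leq1$;
\item[(ii)] in a no-instance, every $x$ satisfies $\|Ux\|_\infty^2\geq(1-12\eps)\,t\;x^T\Lambda x$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $g^3=\Theta(\ln N)$, the numbers $m$, $R$ and $|\Xi|=e^{O(g^2\ln g)}$ are all $N^{o(1)}$. There are at most $N$ choices of $v$, and the three lists in Definition~\ref{defU} have lengths at most $N^3$, $N^7$ and $N^3$. Furthermore,
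\[
R^{g^2}=\exp\big((1+7\eps)t/2+O(g^2\ln g)\big)\leq e^{(1+8\eps)t/2}.
\]
So the number of rows is at most $N^{15}e^{(1+8\eps)t/2}\leq e^{(1+9\eps)t/2}$, which is polynomial in $N$.

(i) Take a satisfying labeling, and let $x$ be the indicator vector of its labels on $V_1$. Then $x[\omega,Z]=\pm1$ if $Z$ contains the label of $v$, and $x[\omega,Z]=0$ otherwise. The sets $Z_{ib}$ are disjoint, so each form has at most one nonzero term.

(ii) Let $\|Ux\|_\infty\leq1$. We claim that
\begin{equation}\label{claim}
x^T\Lambda x\leq\frac1{(1-6\eps)^2\,t}+\sqrt\delta .
\end{equation}
Since $\sqrt\delta=O(g^{-12})=o(1/t)$, this implies~(ii) by homogeneity. Assume that~\eqref{claim} fails. We choose the parameters of a row of $U$ one after the other, so that this row exceeds $1$ at $x$.

\medskip\noindent\emph{Choice of $v$.}
For $v\in V_2$ and $Z\subseteq\Sigma_2$, orthogonality gives
\[
\nu_v(Z):=\E_{\omega\in\Omega_v}\,x[\omega,Z]^2=\E_{e=(u,v)}\sum_{a\,:\,\pi_e(a)\in Z}x_{u,a}^2 ,
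\]
where $e$ is a uniform edge at $v$. Thus $\nu_v$ is a measure on $\Sigma_2$. The forms $x[\omega,\Sigma_2]$ show that $\|x_u\|^2\leq1$ for all $u$, and hence $\nu_v(\Sigma_2)\leq1$. If $v$ is the endpoint of a uniform edge, then $\E_v\,\nu_v(\Sigma_2)=x^T\Lambda x$.

Label each $u\in V_1$ at random, so that label $a$ has probability at least $x_{u,a}^2$. Label each $v\in V_2$ by a heaviest atom of $\nu_v$. As we have a no-instance, $\E_v\max_\beta\nu_v(\{\beta\})\leq\delta$. By Markov's inequality, the vertices with an atom heavier than $\sqrt\delta$ contribute at most $\sqrt\delta$ to $\E_v\,\nu_v(\Sigma_2)$. Therefore some $v$ satisfies
\[
\max_\beta\nu_v(\{\beta\})\leq\sqrt\delta
\qquad\text{and}\qquad
\nu:=\nu_v(\Sigma_2)\geq\frac1{(1-6\eps)^2\,t}\geq g^{-3}.
\]

\noindent\emph{Choice of $\varphi$.}
For a random $\varphi$, each $\nu_v(Z_{ib})$ has mean $(1\pm1/N)\nu/g^4$ and variance at most $2\sqrt\delta\,\nu/g^4$. It deviates from its mean by more than $\eps\nu/(4g^4)$ with probability $O(\sqrt\delta\,g^7)=O(g^{-5})$. There are $g^4$ pairs $(i,b)$, so we can fix $\varphi$ for which no such deviation occurs.

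\medskip\noindent\emph{Choice of $\omega_1,\dots,\omega_m$.}
By the forms in item~(1) of Definition~\ref{defU}, all numbers $x[\omega,Z_{ib}]^2$ are at most $1$. For a random sequence in $\mathcal S(\Omega_v,m)$, the average $\frac1m\sum_jx[\omega_j,Z_{ib}]^2$ thus has mean $(1\pm1/N)\nu_v(Z_{ib})$ and variance at most $1/m$. It deviates from its mean by more than $\eps\nu/(4g^4)$ with probability $O(g^{14}/m)=O(g^{-5})$. So we can fix a sequence with
\[
\frac1m\sum_{j=1}^mx[\omega_j,Z_{ib}]^2=(1\pm\eps)\frac\nu{g^4}\qquad\text{for all }i,b .
\]

\noindent\emph{Choice of $\zeta_1,\dots,\zeta_R$ and $k_1,\dots,k_{g^2}$.}
Fix $i$, and let $\zeta$ be uniform in $\Xi$. The variables $y_b=\sqrt{g^3/\nu}\;\eta_b\,x[\omega_{j_b},Z_{ib}]$ satisfy the assumptions of Lemma~\ref{lemtail}. Hence the set
\[
\Xi_i=\big\{\zeta\in\Xi:\ Y_i(\zeta)>(1-6\eps)\sqrt{\nu/g}\,\big\}
\]
has density at least $p$. For a random sequence in $\mathcal S(\Xi,R)$, the number of terms in $\Xi_i$ has mean at least $Rp/2\geq2g^2$, and its variance is at most its mean. It is zero with probability at most $1/(2g^2)$. So some sequence meets all $g^2$ sets $\Xi_i$. Choosing $\zeta_{k_i}\in\Xi_i$ for each $i$, we get
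\[
\sum_{i=1}^{g^2}Y_i(\zeta_{k_i})>(1-6\eps)\sqrt{t\nu}\geq1 .
\]
This contradicts $\|Ux\|_\infty\leq1$.
\end{proof}

\subsection{From the polytope to $\ell_\infty$ LRA}

We have to exclude all approximations of low rank, including those whose columns lie outside the column space of $M$. For this we use a theorem of Krein, Krasnosel'skii and Milman (see~\cite[Chapter~IV, Lemma~2.3]{Ka}): if $\mathcal A$ and $\mathcal B$ are subspaces of a finite-dimensional normed space and $\dim\mathcal A>\dim\mathcal B$, then some nonzero vector of $\mathcal A$ has distance to $\mathcal B$ equal to its norm. The next lemma is the classical comparison between Bernstein and Kolmogorov widths, in matrix form.

\begin{lemma}\label{lemwidth}
Let $A$ and $B$ be matrices with $d$ columns, and let $\alpha,\beta>0$ be such that $\|Az\|_\infty\geq\alpha\|z\|$ and $\|Bz\|_\infty\geq\beta\|z\|$ for all $z\in\R^d$. Then $\opt_{d-1}(AB^T)\geq\alpha\beta$.
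\end{lemma}

\begin{proof}
Let $\rank(X)<d$. The theorem above, applied to the column spaces of $A$ and $X$, gives a unit vector $z$ such that $\|Az-Xc\|_\infty\geq\|Az\|_\infty\geq\alpha$ for all $c$. The convex hull of the rows of $B$ and their negatives has support function $y\mapsto\|By\|_\infty$, so it contains the ball of radius $\beta$. Hence $z=B^Tc$ for some $c$ with $\|c\|_1\leq1/\beta$, and
\[
\alpha\leq\|(AB^T-X)c\|_\infty\leq\|AB^T-X\|_\infty/\beta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thhard}
Let $\eps>0$, and let $s=s(n)$ be an integer between $0$ and $(\ln n)^2$, computable in time polynomial in $n$. Given a rational $n$-by-$n$ matrix $M$ and an integer $r$, it is NP-hard to distinguish between
\[
\opt_r(M)\leq1\qquad\text{and}\qquad\opt_{r+s}(M)>\frac{(2-\eps)\ln n}{\sqrt{s+1}} .
\]
\end{theorem}

\begin{proof}
Take $U$ from Lemma~\ref{lemU}, and let $D=|V_1||\Sigma_1|$ be its number of columns. Choose $n$ with $(1+10\eps)t/2\leq\ln n\leq(1+11\eps)t/2$, and let $s=s(n)$. Let $C$ be a matrix with entries $\pm1$, with $s+1$ orthogonal rows and at most $2(s+1)$ columns. Define
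\[
M=C\otimes\big(U\Lambda^{-1}U^T\big),\qquad r=(s+1)(D-1).
\]
This rational matrix has fewer than $n$ rows and columns, and we pad it with zeros. The construction takes polynomial time.

In a yes-instance, take $x$ from Lemma~\ref{lemU}(i). The matrix $\Lambda^{-1}-xx^T$ annihilates $\Lambda x$, so $X=C\otimes\big(U(\Lambda^{-1}-xx^T)U^T\big)$ has rank at most $r$. The entries of $M-X=C\otimes(Ux)(Ux)^T$ have absolute value at most $1$.

In a no-instance, put $U'=U\Lambda^{-1/2}$ and $\gamma^2=(1-12\eps)t$. By Lemma~\ref{lemU}(ii), $\|U'y\|_\infty\geq\gamma\|y\|$ for all $y\in\R^D$. We have $M=AB^T$ with
\[
A=I_{s+1}\otimes U',\qquad B=C^T\otimes U' .
\]
Let $z=(z_0,\dots,z_s)$ with $z_i\in\R^D$. Some block has norm at least $\|z\|/\sqrt{s+1}$, so $\|Az\|_\infty\geq\gamma\|z\|/\sqrt{s+1}$. The average of $\|\sum_iC_{ik}z_i\|^2$ over the columns $k$ of $C$ equals $\|z\|^2$, so $\|Bz\|_\infty\geq\gamma\|z\|$. Since $A$ and $B$ have $(s+1)D=r+s+1$ columns, Lemma~\ref{lemwidth} gives
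\[
\opt_{r+s}(M)\geq\frac{(1-12\eps)t}{\sqrt{s+1}}>\frac{(2-46\eps)\ln n}{\sqrt{s+1}} .
\]
As $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

For $s=0$, the matrix $M$ in this proof is positive semidefinite and $r=\rank(M)-1$, because the forms $x[\omega,\Sigma_2]$ give $U$ full column rank. Lowering the rank by one is thus already as hard to approximate as the general problem.

Theorems~\ref{thalg} and~\ref{thhard} together give our main result.

\begin{corollary}\label{cormain}
Let $s=s(n)=o(\ln n)$ be as in Theorem~\ref{thhard}, and let $\eps>0$. For large $n$, Problem~\ref{probA} can be solved in deterministic polynomial time for $\alpha=(2+\eps)\ln n/\sqrt{s+1}$, and it is NP-hard for $\alpha=(2-\eps)\ln n/\sqrt{s+1}$. If we only assume $s\leq\ln n$, the best polynomial-time ratio is $\Theta(\ln n/\sqrt{s+1})$, unless P${}={}$NP.
\end{corollary}

\section{Positive matrices and quantized low-rank matrices}\label{secpos}

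In rank one, all the difficulty of $\ell_\infty$ LRA lies in the choice of signs~\cite{GS}. One additional unit of rank removes the advantage of knowing them.

\begin{lemma}\label{lempos}
Let $K\geq1$, $T=1+2\|M\|_\infty$, $w=(1,\dots,1,K)^T\in\R^{n+1}$ and
\[
M'=\begin{pmatrix}M&0\\0&0\end{pmatrix}+T\,ww^T .
\]
All entries of $M'$ are at least $1+\|M\|_\infty$, and for every $r$,
\[
\opt_{r+1}(M')\leq\opt_r(M)\leq(1+1/K)^2(1+4/K^2)\,\opt_{r+1}(M').
\]
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Let $X'$ have rank at most $r+1$ and error $e=\opt_{r+1}(M')\leq T/2$. In both $M'$ and $X'$, subtract $1/K$ times the last row from every other row, and then do the same with the columns. This turns $M'$ into $\diag(M,TK^2)$. The error becomes at most $e'=(1+1/K)^2e\leq2T$, and the last diagonal entry of $X'$ remains at least $TK^2/2$. The Schur complement of this entry has rank at most $r$. It differs from $M$ by at most $e'+2(e')^2/(TK^2)\leq(1+4/K^2)e'$ in each entry.
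\end{proof}

\begin{corollary}
Theorem~\ref{thhard} holds for matrices with positive entries. Moreover, deciding whether $\opt_2(M)\leq k$ is NP-hard even if all entries of $M$ exceed $k>0$.
\end{corollary}

\begin{proof}
For the first claim, pad the matrix of Theorem~\ref{thhard} to order $n-1$ only, and apply Lemma~\ref{lempos} with $K=n$. For the second, the proof of~\cite[Theorem~2]{GS} shows that it is NP-hard to distinguish $\opt_1(M)\leq3/2-0.001n^{-6}$ from $\opt_1(M)\geq3/2$, for matrices with $\|M\|_\infty=2$. Apply Lemma~\ref{lempos} with $K=10^5n^6$, and take $k=3/2-0.001n^{-6}$.
\end{proof}

The second claim answers the question in~\cite[Section~4.3]{GS}: these instances are nonnegative, and the bipartite graph of their entries larger than $k$ is complete.

\begin{remark}
Suppose that $M$ is obtained by rounding the entries of an unknown rank-$r$ matrix to the nearest integers, as in the experiments of~\cite{GS}. Then $\opt_r(M)\leq1/2$. Theorem~\ref{thalg} finds a matrix of rank at most $r$ within $(1+o(1))\ln n$ of the unknown matrix in every entry, and a matrix of rank at most $r+\lceil\ln n\rceil$ within $O(\sqrt{\ln n})$. No randomness, incoherence or spectral gap is assumed.
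\end{remark}

\section{Conclusion}

We have shown that, unless P${}={}$NP, the best polynomial-time ratio for $\ell_\infty$ LRA is asymptotically $2\ln n$, and that $s=o(\ln n)$ additional units of rank divide it by $\sqrt{s+1}$ (Corollary~\ref{cormain}). The hard instances have a rank that grows with $n$, so the lower bound does not concern fixed $r$. For $s$ much larger than $\ln n$, our two bounds no longer match. By Theorem~\ref{thhard}, a constant ratio is NP-hard when $s=o(\ln^2n)$, but we do not know for which $s$ the term $\sqrt{\ln n}$ in~\eqref{main} can be avoided. Finally, we have not tried to optimize the running time, and a practical method for computing balanced decompositions would be of interest.

\end{document}
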